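\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{subsec}[equation]{}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\bf\large On the size of Mori's constant in all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Abstract: The best H\"older constant for $K$-quasiconformal self-maps of the unit ball of $\R^n$ fixing the origin is determined up to an absolute factor, for all $n$ and $K$. In particular, it has no bound independent of both parameters.

\section{Introduction}

Let $B^n$ be the unit ball of $\R^n$, $n\ge2$, and let $K\ge1$. A homeomorphism is called $K$-quasiconformal if its inner and outer dilatations $K_I$, $K_O$ are both at most $K$, see \cite{V}. Put
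$$
\alpha=K^{-1/(n-1)},\qquad \gamma=K^{-1/(n-1)^2}.
$$
\emph{Mori's constant} $M(n,K)$ is the least number such that
\begin{equation}\label{holder}
|f(x)-f(y)|\le M(n,K)\,|x-y|^\alpha,\qquad x,y\in B^n,
\end{equation}
for every $K$-quasiconformal map $f$ of $B^n$ onto itself with $f(0)=0$. We write $a\asymp b$ if $a/b$ lies between two positive \emph{absolute} constants. These never depend on $n$ or $K$.

We shall solve the following problem. Its first part belongs to the list of open problems at the end of M. Vuorinen's book \cite{Vu}.

\begin{problem}\label{prob}
\begin{enumerate}
\item Is $M(n,K)$ bounded by a constant independent of $n$ and $K$?
\item Find the order of magnitude of $M(n,K)$ as a function of $n$ and $K$.
\end{enumerate}
\end{problem}

In the plane A. Mori \cite{Mo} proved that $M(2,K)\le16$, and Lehto and Virtanen \cite[p.~68]{LV} showed that $M(2,K)\ge16^{1-1/K}$. The conjecture that this lower bound is the true value was recently confirmed by Q. Gao.

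\begin{theorem}\label{gao}{\rm\cite{Ga}}
$M(2,K)=16^{1-1/K}$ for all $K\ge1$.
\end{theorem}

In space, Fehlmann and Vuorinen \cite{FV} proved that $M(n,K)$ is bounded in each variable when the other one is fixed, and that it tends to $1$ as $K\to1$. Anderson and Vamanamurthy found a bound in terms of the Gr\"otzsch ring constant $\lambda_n\in[4,2e^{n-1})$, $\lambda_2=4$.

\begin{theorem}\label{av}{\rm\cite{AV2}}
$M(n,K)\le4\lambda_n^{2(1-\alpha)}$ for all $n\ge2$, $K\ge1$.
\end{theorem}

Bhayo and Vuorinen \cite{BV} improved this for $K$ near $1$. For $K=2^{n-1}$, say, these upper bounds grow exponentially with $n$. On the other side, we know of no earlier example whose H\"older constant grows with $n$ at all.

Theorems \ref{gao} and \ref{av} suggest that $\lambda_n^{2(1-\alpha)}$ is the right order. Our main result shows that the base is correct but the exponent is not: $\alpha$ must be replaced by $\gamma$. The two numbers coincide when $n=2$.

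\begin{theorem}\label{main}
For all $n\ge2$ and $K\ge1$,
$$
M(n,K)\asymp\lambda_n^{2(1-\gamma)},\qquad \gamma=K^{-1/(n-1)^2}.
$$
\end{theorem}

To make this explicit we need the size of $\lambda_n$. Anderson \cite{An} proved that $\lambda_n^{1/n}\to e$. Our method gives more.

\begin{lemma}\label{lambda}
$\lambda_n\asymp e^n/\sqrt n$.
\end{lemma}

\begin{corollary}\label{cor}
\begin{enumerate}
\item $\sup_KM(n,K)\asymp e^{2n}/n$. Thus the answer to Problem \ref{prob}\,(1) is negative.
\item $M(n,K)$ is bounded on a set of pairs $(n,K)$ if and only if $\min\{n,(\log K)/n\}$ is bounded on that set.
\item There is an absolute constant $C$ with $M(n,K)\le CK^{2/(n-1)}$. The exponent cannot be replaced by $p/(n-1)$ with $p<2$.
\end{enumerate}
\end{corollary}

Let $Id_K(\partial B^n)$ be the class of $K$-quasiconformal self-maps of $\R^n$ that fix every point outside $B^n$, and let $M_0(n,K)$ be the best constant in (\ref{holder}) for this class. Prause \cite{P} proved that $M_0(2,K)=4^{1-1/K}$. Upper bounds in space are due to Vuorinen and Zhang \cite{VZ}.

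\begin{theorem}\label{id}
For all $n\ge2$ and $K\ge1$ we have $M_0(n,K)\asymp\lambda_n^{1-\gamma}$.
\end{theorem}

Our starting point is the method of Manojlovi\'c and Vuorinen \cite{MV} for $Id_K(\partial B^n)$. They extend the map to the whole space, move the point under study to the origin, and bound a capacity from below by spherical symmetrization, which goes back to Gehring \cite{Ge}. Used in this form, symmetrization replaces each plate by a line segment and costs a factor $\lambda_n$ per plate. We first prove that the image of a ball cannot be as thin as a segment (Lemma \ref{thick}), by an iteration of De Giorgi's type \cite{DG}. We then symmetrize the thickened plates, at the cost of only $\lambda_n^{1-\gamma}$ each. For the lower bounds we construct a map in $Id_K(\partial B^n)$ which realizes this loss, and glue two copies of it. The map is obtained by rotating a plane map, a device found in \cite{GV,AV1}.

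We do not determine the absolute factors. For $K$ near $1$ the bounds of \cite{FV,BV}, which tend to $1$, therefore remain better than ours, and the exact value of $M(n,K)$ for $n\ge3$ remains unknown.

\section{Preliminary results}

For $n=2$ all the statements above follow from \cite{Mo,P}, so we assume from now on that $n\ge3$. The letters $c$, $C$ denote positive absolute constants which may change from line to line. We set
\begin{equation}\label{not}
m=n-1,\qquad \beta=1/\alpha,\qquad L=m\,n^{-1/(2m)},\qquad G=L(1-\gamma).
\end{equation}
Then $K=\beta^m$, $\gamma=\beta^{-1/m}$, $m/2\le L\le m$, and
\begin{equation}\label{Lsize}
e^L\asymp e^n/\sqrt n,\qquad G\le m(1-\beta^{-1/m})\le\log\beta .
\end{equation}

\begin{subsec}{\bf Symmetrization on the sphere.}
Let $\sigma$ be the rotation invariant probability measure on $S=S^{n-1}$. We write $\|\cdot\|$ for the norm of $L^n(\sigma)$ and $\bar v$ for the mean value of $v$. The polar angle $\phi\in[0,\pi]$ has density $\kappa\sin^{m-1}\phi$, where $c\sqrt n\le\kappa\le m$. The cap $S_\phi$ of angular radius $\phi$ satisfies
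\begin{equation}\label{cap}
(\phi/\pi)^m\le\sigma(S_\phi)\le\phi^m .
\end{equation}
The first inequality holds because $\sin(at)\ge a\sin t$ for $0\le a\le1$, $0\le t\le\pi$. For $0\le\theta\le1$ we call a set $E\subset S$ \emph{$\theta$-thick} if $E\ne\emptyset$ and $\sigma(E)\ge\theta^m$.

Let $v\in W^{1,n}(S)$ be continuous, and let $v^*$ be its rearrangement as an increasing function of $\phi$. Then $v^*$ is continuous and $\|\nabla v^*\|\le\|\nabla v\|$, see \cite[Chapter 7]{Ba}. H\"older's inequality gives, for $0\le\phi_1<\phi_2\le\pi$,
\begin{equation}\label{sym}
\begin{gathered}
v^*(\phi_2)-v^*(\phi_1)\le Q(\phi_1,\phi_2)^{m/n}\|\nabla v\|,\\
Q(\phi_1,\phi_2)=\kappa^{-1/m}\int_{\phi_1}^{\phi_2}(\sin\phi)^{1/m-1}d\phi .
\end{gathered}
\end{equation}
\end{subsec}

\begin{lemma}\label{sphere}
Let $v\in W^{1,n}(S)$ be continuous and nonnegative.
\begin{enumerate}
\item $\|v-\bar v\|\le\pi\|\nabla v\|$.
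\item If $0<\theta\le1/2$, $\delta>0$, $\sigma\{v=0\}\ge(\theta/4)^m$ and $\sigma\{v<\delta\}\le\theta^m$, then $\delta^n\le C^n\theta\|\nabla v\|^n$.
\item If $0\le\theta\le1$ and $\{v=0\}$ is $\theta$-thick, then $\bar v\le(Q^{m/n}+2\pi)\|\nabla v\|$, where $Q=L(1-\theta^{1/m})+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $v$ is smooth. Choose $x,y\in S$ uniformly at random, subject to having a given spherical distance $d<\pi$. The point at any given arc length on the geodesic from $x$ to $y$ is uniformly distributed. By Minkowski's inequality the $L^n$ norm of $v(x)-v(y)$ is at most $d\|\nabla v\|$. Now average over $d$ and use Jensen's inequality.

(2) By (\ref{cap}), $v^*(\theta/4)=0$ and $v^*(\pi\theta)\ge\delta$. Between these angles $\sin\phi\ge\theta/(2\pi)$, so $Q(\theta/4,\pi\theta)\le C\theta^{1/m}$. The claim follows from (\ref{sym}).

(3) By (\ref{cap}), $v^*(\theta)=0$. On $(0,\pi/2]$ we have $1/\sin\phi\le1/\phi+1$, whence $(\sin\phi)^{1/m-1}\le\phi^{1/m-1}+\phi^{1/m}$. Also $\kappa^{-1/m}\le(1+C/m)L/m$. Therefore
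$$
Q(\theta,\pi/2)\le L(1-\theta^{1/m})+C .
$$
So (\ref{sym}) bounds the median $v^*(\pi/2)$ of $v$ by $Q^{m/n}\|\nabla v\|$. By (1) and Chebyshev's inequality, the median differs from $\bar v$ by at most $2\pi\|\nabla v\|$.
\end{proof}

We identify $\R^n\setminus\{0\}$ conformally with the cylinder $\R\times S$ by $x=e^s\omega$. The cylinder carries the product metric and the measure $ds\,d\sigma$. The measure of a subset $X$ of the cylinder, or of the line, is denoted by $|X|$. If $v$ is the extremal function of a ring, then $(\int|\nabla v|^n\,ds\,d\sigma)^{-1/m}$ is the modulus of that ring. The next lemma is a version, for thick plates, of the extremal property of the Gr\"otzsch ring ($k=1$) and the Teichm\"uller ring ($k=2$).

\begin{lemma}\label{cond}
Let $s_1\le s_2$, $0\le\theta\le1$, and let $v:\R\times S\to[0,1]$ be a continuous function in $W^{1,n}_{loc}$. Suppose that $\{v(s,\cdot)=0\}$ is $\theta$-thick for all $s$ in a set $A_1\subset(s_1-1,s_1)$ with $|A_1|=1/2$. Suppose also that one of the following holds:
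\begin{itemize}
\item $k=1$, and $v(s_2,\cdot)\equiv1$;
\item $k=2$, and $\{v(s,\cdot)=1\}$ is $\theta$-thick for all $s$ in a set $A_2\subset(s_2,s_2+1)$ with $|A_2|=1/2$.
\end{itemize}
Then
$$
\Big(\int|\nabla v|^n\,ds\,d\sigma\Big)^{-1/m}\le s_2-s_1+kL(1-\theta^{1/m})+C .
$$
\end{lemma}

\begin{proof}
Let $N(s)^n=\int_S|\nabla v(s,\omega)|^nd\sigma$, with the full gradient, and let $\bar v(s)$ be the mean of $v(s,\cdot)$. Then $\bar v$ is locally absolutely continuous and $|\bar v'|\le N$. Put $P=Q^{m/n}+2\pi$ with $Q$ as in Lemma \ref{sphere}\,(3). That lemma gives $\bar v\le PN$ a.e. on $A_1$ and, if $k=2$, $1-\bar v\le PN$ a.e. on $A_2$. If $k=1$, put $A_2=\emptyset$. We average the identity
$$
1=\bar v(a)+(\bar v(b)-\bar v(a))+(1-\bar v(b))
$$
over $a\in A_1$ and $b\in A_2$, taking $b=s_2$ if $k=1$. This yields
$$
1\le\int qN\,ds,\qquad q={\bf 1}_{(s_1-1,s_2+1)}+2P\,{\bf 1}_{A_1\cup A_2}.
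$$
By H\"older's inequality,
$$
\Big(\int N^nds\Big)^{-1/m}\le\int q^{n/m}ds\le s_2-s_1+2+\frac k2(1+2P)^{n/m}.
$$
Since $Q\le Cm$, the mean value theorem gives
$$
\tfrac12(1+2P)^{n/m}\le2^{1/m}(Q^{m/n}+7)^{n/m}\le(1+1/m)(Q+C)\le Q+C.\qedhere
$$
\end{proof}

\begin{subsec}{\bf Images of balls.}\label{images}
Let $f:\R^n\to\R^n$ be $K$-quasiconformal with $f(0)=0$, and let $F$ be the induced $K$-quasiconformal self-map of the cylinder. The first coordinates of $F$ and $F^{-1}$ are
$$
h(t,\omega)=\log|f(e^t\omega)|,\qquad \tau(s,\omega)=\log|f^{-1}(e^s\omega)| .
$$
By the dilatation inequalities and a change of variables, every Borel set $Y$ satisfies
\begin{equation}\label{dil}
\int_Y|\nabla h|^n\le K|FY|,\qquad \int_{FY}|\nabla\tau|^n\le K|Y| .
\end{equation}
The function
$$
\mu(s,t)=\sigma\{\omega:\tau(s,\omega)<t\}
$$
is the proportion of the sphere $|x|=e^s$ covered by the image of the ball $|x|<e^t$. The following lemma uses both inequalities in (\ref{dil}).
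\end{subsec}

\begin{lemma}\label{thick}
For $t\in\R$, $\delta>0$ and $0<\theta\le1/2$,
$$
\big|\{s:\ \mu(s,t-\delta)>0,\ \ \mu(s,t)\le\theta^m\}\big|\le CK^{2/n}\,\theta/\delta .
$$
\end{lemma}

\begin{proof}
We first prove this bound for the smaller set
$$
D(t,\delta,\theta)=\{s:\ \mu(s,t-\delta)>(\theta/4)^m,\ \ \mu(s,t)\le\theta^m\}.
$$
This is a bounded Borel set $D$, and we may assume that $\ell=|D|>0$. Let $\Phi(s)=|D\cap(-\infty,s)|$, and consider $u=\Phi\circ h$ on $Z=(t-\delta,t)\times S$. We have $|\nabla u|\le|\nabla h|$ a.e., and $\nabla u=0$ a.e. outside the set $Y=Z\cap\{h\in D\}$. Moreover
$$
FY\subset\{(s,\omega):s\in D,\ \tau(s,\omega)<t\},
$$
so $|FY|\le\ell\theta^m$. Let $\bar u(t')$ be the mean of $u(t',\cdot)$. Lemma \ref{sphere}\,(1) and (\ref{dil}) give
\begin{equation}\label{conc}
\int_Z|u-\bar u|^n\le\pi^nK\ell\,\theta^m .
\end{equation}

There is a Borel set $E\subset(t-\delta,t)$ with $|E|=\delta/2$ on which either $\bar u\le\ell/2$ throughout or $\bar u\ge\ell/2$ throughout. Put $D'=D\cap\{\Phi\ge3\ell/4\}$ in the first case and $D'=D\cap\{\Phi\le\ell/4\}$ in the second. Then $|D'|=\ell/4$. On the set $Y'=(E\times S)\cap\{h\in D'\}$ we have $|u-\bar u|\ge\ell/4$, so (\ref{conc}) implies
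\begin{equation}\label{small}
|Y'|\le(4\pi)^nK\ell^{1-n}\theta^m .
\end{equation}

Next let $v=|E\cap(-\infty,\tau)|$, a Lipschitz function of $\tau$. It vanishes where $\tau\le t-\delta$ and equals $\delta/2$ where $\tau\ge t$. Hence Lemma \ref{sphere}\,(2), with $\delta/2$ in place of $\delta$, applies to $v(s,\cdot)$ for a.e. $s\in D'$. Further, $|\nabla v|\le|\nabla\tau|$ a.e., and $\nabla v=0$ a.e. outside $\{\tau\in E\}$. Since $FY'=(D'\times S)\cap\{\tau\in E\}$, we obtain from (\ref{dil}) and (\ref{small})
$$
\frac\ell4\cdot\frac{(\delta/2)^n}{C^n\theta}\le\int_{D'\times S}|\nabla v|^n\le\int_{FY'}|\nabla\tau|^n\le(4\pi)^nK^2\ell^{1-n}\theta^m .
$$
Thus $(\ell\delta)^n\le C^nK^2\theta^n$, that is,
\begin{equation}\label{step}
|D(t,\delta,\theta)|\le CK^{2/n}\theta/\delta .
\end{equation}

Now put $t_j=t-\delta+2^{-j}\delta$ and $\theta_j=4^{-j}\theta$ for $j\ge0$. Let $s$ belong to the set in the lemma. The inequality $\mu(s,t_j)\le\theta_j^m$ holds for $j=0$. It fails for large $j$, because $\mu(s,t_j)\ge\mu(s,t-\delta)>0$. Hence $s\in D(t_j,2^{-j-1}\delta,\theta_j)$ for some $j$. By (\ref{step}) the measure of this set is at most $2^{1-j}CK^{2/n}\theta/\delta$, and summation over $j$ completes the proof.
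\end{proof}

\section{Proof of Theorem \ref{main}}

The upper bounds rest on the following distortion theorem. Recall that $G$ was defined in (\ref{not}).

\begin{theorem}\label{dist}
Let $f:\R^n\to\R^n$ be $K$-quasiconformal with $f(0)=0$.
\begin{enumerate}
\item If $|f(x)|<R'$ whenever $|x|<R$, then
$|f(y)|\le Ce^GR'\,(|y|/R)^\alpha$ for $|y|<R$.
\item For all $y,z\ne0$,
$$
\min\Big\{1,\frac{|f(y)|}{|f(z)|}\Big\}\le Ce^{2G}\Big(\frac{|y|}{|z|}\Big)^\alpha .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of \ref{images}. Since $K^{2/n}\le\beta^2$, we can fix an absolute constant $c_0\in(0,1/2)$ such that the bound in Lemma \ref{thick} is at most $1/2$ when $\delta=\beta$ and $\theta=c_0/\beta$. For this $\theta$,
\begin{equation}\label{theta}
L(1-\theta^{1/m})\le G+m(1-c_0^{1/m})\le G+\log(1/c_0).
\end{equation}
In case (1) we may assume $y\ne0$, and we set $k=1$, $t_2=\log R$, $s_2=\log R'$. In case (2) we set $k=2$, $t_2=\log|z|$, $s_2=\log|f(z)|$. In both cases let
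$$
t_1=\log|y|,\qquad s_1=\min\{\log|f(y)|,s_2\}.
$$
We have to show that
\begin{equation}\label{goal}
\alpha(t_2-t_1)\le s_2-s_1+kG+C .
\end{equation}
This is clear unless $\Delta=t_2-t_1-2\beta$ is positive, which we now assume.

For $s<s_1$ the sphere $|x|=e^s$ meets the image of the segment $[0,y)$, so $\mu(s,t_1)>0$. By Lemma \ref{thick}, the set $\{\tau(s,\cdot)<t_1+\beta\}$ is $\theta$-thick for all $s$ in a subset of $(s_1-1,s_1)$ of measure $1/2$.

In case (1), $\tau(s_2,\cdot)\ge t_2$. In case (2) we apply the preceding argument to $\iota\circ f\circ\iota$ and the point $\iota(z)$, where $\iota(x)=x/|x|^2$. It shows that $\{\tau(s,\cdot)>t_2-\beta\}$ is $\theta$-thick for all $s$ in a subset of $(s_2,s_2+1)$ of measure $1/2$. In either case the function
$$
v=\min\{1,\max\{0,(\tau-t_1-\beta)/\Delta\}\}
$$
satisfies the hypotheses of Lemma \ref{cond}. By (\ref{dil}) with $Y=(t_1+\beta,t_2-\beta)\times S$ we have $\int|\nabla v|^n\le K\Delta^{-m}$. Lemma \ref{cond} and (\ref{theta}) now give $\alpha\Delta\le s_2-s_1+kG+C$. As $\alpha\Delta=\alpha(t_2-t_1)-2$, this proves (\ref{goal}).
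\end{proof}

The next lemma shows that the factor $e^G$ is really needed.

\begin{lemma}\label{ex}
There are $g\in Id_K(\partial B^n)$ and $\varepsilon\in(0,1/3]$ such that
$$
g(0)=0,\qquad g(\varepsilon e_n)=e_n/3,\qquad \varepsilon^\alpha\le Ce^{-G}.
$$
The map $g$ preserves the half-space $\{x_n>0\}$.
\end{lemma}

\begin{proof}
Let $B\ge3$ be an absolute constant, to be fixed below, and put
$$
r_0=B\beta^{-1+1/m}.
$$
Then $1/\beta\le r_0\le B\beta^{-1/2}$. If $\beta$ is bounded by an absolute constant, then so is $G$ by (\ref{Lsize}), and we take $g=\mathrm{id}$, $\varepsilon=1/3$. We may therefore assume that $\beta\ge100$ and $r_0<1/2$.

\smallskip
\emph{Reduction to the plane.} Let $\Pi=\{z=\xi+i\rho:\rho\ge0\}$. A self-homeomorphism $\psi=\psi_1+i\psi_2$ of $\Pi$ induces a self-homeomorphism
$$
\Psi(\rho\omega,\xi)=(\psi_2\,\omega,\psi_1),\qquad\omega\in S^{n-2},
$$
of $\R^n$. Let $D$ be the matrix of $\psi'$ in frames that are orthonormal for the hyperbolic metric $|dz|/\rho$. In suitable Euclidean orthonormal frames $\Psi'=(\psi_2/\rho)(D\oplus I_{n-2})$. Our $\psi$ will be locally bilipschitz for $\rho>0$. Since a line is removable \cite[Theorem 35.1]{V}, it suffices to bound the dilatations of $D\oplus I_{n-2}$ almost everywhere. We define $\psi$ for $\xi\ge0$ and extend it by symmetry in the imaginary axis.

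\smallskip
\emph{Definition of $\psi$.} Let $r$ be the distance from $z$ to $[-1,1]$. For $0\le\xi\le1$ we use the coordinates $(r,\xi)$. For $\xi\ge1$ we use $(r,p)$, where $z=1+r(\tanh p+i/\cosh p)$, $p\ge0$. In the image we write $\psi=e^t(\tanh w+i/\cosh w)$. In these three systems the hyperbolic metric is, respectively,
$$
(dr/r)^2+(d\xi/r)^2,\qquad \cosh^2p\,(dr/r)^2+dp^2,\qquad \cosh^2w\,dt^2+dw^2 .
$$
For $r_0\le r\le1/2$ put
$$
W(r)=\max\Big\{\frac{r_0}r,\frac1{\sqrt n}\Big\},\qquad b(r)=\frac{\beta\,(r/\sqrt n)^{1/m}-2}{\cosh2W(r)} .
$$
Here $b\ge(\sqrt{\beta/2}-2)/\cosh2\ge1$. For $1/2\le r\le1$ let $b=1$, and continue $W$ affinely so that $W(1)=1$. On $\{r_0\le r\le1\}$ we define $\psi$ by
$$
t=t(r)=-\int_r^1b(u)\frac{du}u,\qquad
w=\begin{cases}W(r)\,\xi,&0\le\xi\le1,\\ \max\{W(r)+p/2,\ p\},&\xi\ge1.\end{cases}
$$
Each level curve of $r$ is mapped homeomorphically onto the semicircle of radius $e^{t(r)}$.

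On the curve $\{r=1\}$ this map does not depend on any parameter, and it is bilipschitz onto the unit semicircle. In polar coordinates it has the form $R(\varphi)e^{i\varphi}\mapsto e^{i\eta(\varphi)}$, with $1\le R\le2$. We extend it to a fixed bilipschitz self-map $\chi$ of $\Pi$. Inside the curve, $\chi$ is homogeneous of degree one. Outside it we set
$$
\chi\big(((1-u)R+3u)e^{i\varphi}\big)=(1+2u)\,e^{i((1-u)\eta+u\varphi)},\qquad0\le u\le1,
$$
and $\chi(z)=z$ for $|z|\ge3$. Let $A$ be the map of $\{r\le r_0\}$ onto $\{r\le1\}$ which divides $r$ by $r_0$ and keeps the other coordinate, $\xi$ or $p$, unchanged. We complete the definition by
$$
\psi=\chi\ \text{ on }\{r\ge1\},\qquad \psi=e^{t(r_0)}\chi\circ A\ \text{ on }\{r\le r_0\}.
$$
The pieces agree on $\{r=r_0\}$ because $W(r_0)=1$.

\smallskip
\emph{The dilatation.} On $\{r_0<r<1\}$ the matrix $D$ is triangular,
$$
D=\begin{pmatrix}a_1&0\\a_2&a_3\end{pmatrix}.
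$$
Its first entry is $a_1=b\cosh w/\cosh p$, where we put $p=0$ for $\xi\le1$. Either $w=p$ or $p\le w\le2W$. Also $a_3=rW$ for $\xi<1$, and $a_3\in\{1/2,1\}$ for $\xi>1$. Hence
\begin{equation}\label{entries}
b\le a_1\le b\cosh2W,\qquad |a_2|\le r|W'|,\qquad r_0\le a_3\le1 .
\end{equation}

Consider first the points outside $\{r_0\le r\le1/2\}$. There the singular values of $D$ lie in $[r_0/C,C]$, with $C$ independent of $B$. For $1/2<r<1$ this follows from (\ref{entries}), since $b=1$ and $r|W'|\le2$. Elsewhere it holds because $\chi$ is fixed and the hyperbolic singular values of $A$ are $1$ or $r_0$. So both dilatations of $D\oplus I_{n-2}$ are at most $(C^2/r_0)^m$. We fix $B\ge C^2$, and then this is at most $\beta^m=K$.

Now let $r_0<r<1/2$. Here $|a_2|\le1$, $a_3\ge r/\sqrt n$, and $3\le a_1+2\le\beta(r/\sqrt n)^{1/m}$. The norm of $D\oplus I_{n-2}$ is at most $(a_1^2+2)^{1/2}$, and the norm of its inverse is at most $\sqrt3/a_3$. Using $n/2\le m$ we get
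\begin{align*}
K_O&\le\frac{(a_1^2+2)^{n/2}}{a_1a_3}\le\frac{(a_1+2/a_1)^m}{a_3}\le\frac{\beta^m\,r/\sqrt n}{a_3}\le K,\\
K_I&\le a_1a_3\Big(\frac{\sqrt3}{a_3}\Big)^n\le\beta\Big(\frac3{r_0}\Big)^m=\Big(\frac3B\Big)^m\beta^m\le K .
\end{align*}
Thus $\Psi$ is $K$-quasiconformal.

\smallskip
\emph{Conclusion.} The map $\Psi$ fixes $0$ and all $x$ with $|x|\ge3$. It preserves $\{x_n>0\}$, and $\Psi(e_n)=\frac12e^{t(r_0)}e_n$. Put $g(x)=\Psi^{-1}(3x)/3$ and $\varepsilon=e^{t(r_0)}/6$. It remains to show that $-\alpha t(r_0)\ge G-C$.

We have $1/\cosh2W\ge1-2W^2$ and
$$
\int_{r_0}^{1/2}r^{1/m}W^2\frac{dr}r\le\frac12+\frac mn\le\frac32 .
$$
Consequently
\begin{align*}
-\alpha t(r_0)&\ge\int_{r_0}^{1/2}\Big(\frac r{\sqrt n}\Big)^{1/m}(1-2W^2)\frac{dr}r-\frac{2\log\beta}\beta\\
&\ge L\big(2^{-1/m}-r_0^{1/m}\big)-4\ \ge\ G-m\big(r_0^{1/m}-\gamma\big)-5 .
\end{align*}
Finally, $r_0\beta=B/\gamma$ and $r_0^{1/m}\le\min\{1,B\sqrt\gamma\}$, so that
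$$
m\big(r_0^{1/m}-\gamma\big)\le r_0^{1/m}\log(r_0\beta)\le\log B+B\sqrt\gamma\,\log(1/\gamma)\le C.\qedhere
$$
\end{proof}

\begin{subsec}{\bf Proof of Lemma \ref{lambda}.}
By definition, $\log\lambda_n$ is the limit, as $R\to\infty$, of $\operatorname{mod}(B^n\setminus[0,e_1/R])-\log R$. We apply Lemma \ref{cond} to the admissible functions of this ring, with $k=1$, $\theta=0$, $s_1=-\log R$ and $s_2=0$. This gives $\log\lambda_n\le L+C$.

Conversely, the quasiconformal Schwarz lemma \cite[Section 11]{Vu} says that $|g(x)|\le\lambda_n^{1-\alpha}|x|^\alpha$ for every $K$-quasiconformal $g:B^n\to B^n$ with $g(0)=0$. For the map of Lemma \ref{ex} it yields $1/3\le C\lambda_ne^{-G}$. Letting $K\to\infty$ we get $\log\lambda_n\ge L-C$. By (\ref{Lsize}) the lemma follows. We also obtain
\begin{equation}\label{GG}
e^G\asymp\lambda_n^{1-\gamma}.
\end{equation}
\hfill$\square$
\end{subsec}

\begin{subsec}{\bf Proof of Theorem \ref{main}.}
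By (\ref{GG}) we must show that $M(n,K)\asymp e^{2G}$.

Let $f$ be a $K$-quasiconformal map of $B^n$ onto itself with $f(0)=0$. By reflection it extends to a $K$-quasiconformal self-map of $\R^n$. Given distinct $x,y\in B^n$, choose $z\in\partial B^n$ with $|z-x|\ge1$. Both $|f(y)-f(x)|$ and $|f(z)-f(x)|$ are at most $2$. Theorem \ref{dist}\,(2), applied to $f(x+\cdot)-f(x)$, gives
$$
\frac{|f(y)-f(x)|}2\le\min\Big\{1,\frac{|f(y)-f(x)|}{|f(z)-f(x)|}\Big\}\le Ce^{2G}|x-y|^\alpha .
$$

For the lower bound, take $g$ and $\varepsilon$ from Lemma \ref{ex}. Let $\tilde g=g$ in $\overline{B^n}$ and $\tilde g=\iota\circ g\circ\iota$ outside. The two definitions give the identity on the unit sphere, so $\tilde g$ is $K$-quasiconformal by \cite[Theorem 35.1]{V}. It preserves $\{x_n>0\}$, and
$$
\tilde g(0)=0,\qquad\tilde g(\varepsilon e_n)=e_n/3,\qquad\tilde g(e_n/\varepsilon)=3e_n .
$$
For $a>0$ let $T_a$ be a M\"obius map of $\{x_n>0\}$ onto $B^n$ such that $T_a(ue_n)=\frac{u-a}{u+a}e_n$ for $u\ge0$. Then $f=T_3\circ\tilde g\circ T_{1/\varepsilon}^{-1}$ is a $K$-quasiconformal self-map of $B^n$ with $f(0)=0$. For $x=T_{1/\varepsilon}(\varepsilon e_n)$ and $y=T_{1/\varepsilon}(0)$ we have
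$$
|x-y|\le2\varepsilon^2,\qquad|f(x)-f(y)|=|T_3(e_n/3)-T_3(0)|=1/5 .
$$
Since (\ref{holder}) extends to the closed ball, $M(n,K)\ge\frac15(2\varepsilon^2)^{-\alpha}\ge ce^{2G}$. \hfill$\square$
\end{subsec}

\begin{subsec}{\bf Proof of Corollary \ref{cor}.}
We use $M(n,K)\asymp e^{2G}$. Part (1) follows from $\sup_KG=L$ and (\ref{Lsize}). Part (2) follows from
$$
G\asymp m\big(1-e^{-(\log\beta)/m}\big)\asymp\min\{m,\log\beta\}.
$$
The bound in (3) holds because $G\le\log\beta$. If $\beta$ is fixed and $K=\beta^{n-1}$, then $G\to\log\beta$ as $n\to\infty$. Hence $\liminf_nM(n,\beta^{n-1})\ge c\beta^2$ for every $\beta\ge1$, which excludes $p<2$. \hfill$\square$
\end{subsec}

\begin{subsec}{\bf Proof of Theorem \ref{id}.}
Let $f\in Id_K(\partial B^n)$ and $x,y\in B^n$. The ball with center $x$ and radius $2$ contains $B^n$, so $f$ maps it onto itself. It lies in the ball with center $f(x)$ and radius $4$. Theorem \ref{dist}\,(1), applied to $f(x+\cdot)-f(x)$ with $R=2$ and $R'=4$, gives $|f(x)-f(y)|\le Ce^G|x-y|^\alpha$. On the other hand, Lemma \ref{ex} shows that $M_0(n,K)\ge\varepsilon^{-\alpha}/3\ge ce^G$. It remains to use (\ref{GG}). \hfill$\square$
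\end{subsec}

\begin{subsec}{\bf Remark.}
Theorem \ref{dist}\,(1) with $R=R'=1$ improves the Schwarz lemma for $K$-quasiconformal self-maps of $B^n$ fixing the origin to
$$
|f(x)|\le C\lambda_n^{1-\gamma}|x|^\alpha .
$$
By Lemma \ref{ex} this is sharp apart from the value of $C$. The classical constant $\lambda_n^{1-\alpha}$ is derived from the inner dilatation alone. The gain comes from Lemma \ref{thick}, in which the outer dilatation keeps the images of balls from being too thin.
\end{subsec}

\end{document}
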